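\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hyp}[5]{{}_{#1}F_{#2}\!\left(\left.
  \genfrac{}{}{0pt}{}{#3}{#4}\right|#5\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}\Large\bf
Multiple Wilson and Racah weights and the AT property
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Beckermann, Coussement and Van Assche proved that multiple Wilson weights
form a perfect system. They conjectured that the multiple Wilson, continuous
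dual Hahn, Racah and dual Hahn weights have the stronger property of being
AT systems. We decide this for all four families. For every choice of the
parameters, $m$ Wilson or continuous dual Hahn weights form an AT system if
and only if $m\le2$. For $m\ge3$ the polynomials can have a zero outside the
support and arbitrarily many non-real zeros, although all weights are
positive. Positive Racah and dual Hahn weights on a monotone lattice form an
AT system for every $m$. Finally we show that the AT property also fails for
three or more Askey--Wilson weights when $q$ is close to $1$.
\end{abstract}

\section{Introduction}

Fix measures $\mu_1,\ldots,\mu_m$ on the real line and a multi-index
$\vec n=(n_1,\ldots,n_m)$ of length $n=|\vec n|=n_1+\cdots+n_m$. A type II
multiple orthogonal polynomial is a polynomial $P_{\vec n}\ne0$ of degree at
most $n$ with
\begin{equation}\label{orth}
 \int P_{\vec n}(s)\,s^k\,d\mu_j(s)=0,\qquad 0\le k<n_j,\quad 1\le j\le m.
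\end{equation}
The index is \emph{normal} when \eqref{orth} has no nonzero solution of
degree less than $n$, and the system is \emph{perfect} when all indices are
normal \cite{NS}.

Perfectness does not locate the zeros of $P_{\vec n}$. For measures with a
common support one uses a stronger property for that purpose. Let
$d\mu_j=v_j\,d\rho$, where $\rho$ is a positive measure and the $v_j$ are
defined on an interval $E$ containing its support. Put
\begin{equation}\label{D}
 D_{\vec n}(s_1,\ldots,s_n)=\det\bigl(s_l^k\,v_j(s_l)\bigr),
\end{equation}
with rows indexed by the pairs $(j,k)$ of \eqref{orth} and columns by $l$.
We call $\vec n$ a \emph{Chebyshev index} on $E$ if $D_{\vec n}$ is nonzero
and has the same sign for all $s_1<\cdots<s_n$ in $E$. For continuous $v_j$
this says that $\sum_jA_jv_j$ has fewer than $n$ zeros in $E$ whenever the
polynomials $A_j$, with $\deg A_j<n_j$, are not all zero. The measures form
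an \emph{AT system} on $E$ if every index is a Chebyshev index. When the
support has only $N+1$ points, this is required for $|\vec n|\le N+1$, as in
\cite{ACV}. An AT system is perfect whatever $\rho$ is, and its polynomials
have real, simple and interlacing zeros \cite{NS,HVA}.

The Jacobi--Pi\~neiro weights and the multiple Hahn, Meixner, Kravchuk and
Charlier weights are AT systems \cite{NS,ACV}, and so are Nikishin systems
\cite{FL}. At the top of the Askey scheme less was known. Beckermann,
Coussement and Van Assche \cite{BCVA} introduced $m$ Wilson weights which
differ in one parameter $b_j$. Their main result \cite[Theorem~3.3]{BCVA} is
that these weights are perfect if $b_j-b_k\notin\Z$ for $j\neq k$, the
polynomials being an integral transform of Jacobi--Pi\~neiro polynomials.
In \cite[Section~5]{BCVA} they leave the AT property open for the multiple
Wilson, continuous dual Hahn, Racah and dual Hahn weights, and state their
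belief that it holds in all four cases. Nuwacu and Van Assche \cite{NVA}
later constructed the $q$-analogues of the continuous families. Their
concluding remarks describe these as AT systems for any number of weights,
and point out that two such weights resemble a Nikishin system. Other
hypergeometric weights have been treated with the Mellin transform by Wolfs
\cite{Wolfs}. We know of no solution to the question of \cite{BCVA}.

We answer it here. Section~\ref{sec:prelim} collects the weights and two
standard lemmas. In Section~\ref{sec:wilson} we study the continuous
families, for which the factor depending on $j$ is $|\Gamma(b_j+ix)|^2$ with
$b_j>0$, and $s=x^2$. Theorem~\ref{thm:wilson} states that, for every choice
of the $b_j$ with non-integer differences,
\[
 \text{these weights form an AT system}\iff m\le 2 .
\]
So for positive weights the perfectness theorem of \cite{BCVA} can be
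strengthened to the AT property when $m=2$, and never when $m\ge3$. The
failure shows in the polynomials themselves. By Theorem~\ref{thm:zeros}, a
multiple Wilson polynomial with positive parameters can have a negative zero
and any number of non-real zeros. The reason is a limit relation that leads
to a ${}_2F_m$ series, which oscillates at infinity as soon as $m\ge3$.
Example~\ref{ex:cubic} gives a cubic counterexample that can be checked by
hand. We also give a range of indices that remain Chebyshev indices, and we
show that the statement in \cite{NVA} needs a restriction.

Section~\ref{sec:racah} deals with the discrete families. There the belief
of \cite{BCVA} is correct for every $m$ (Theorem~\ref{thm:racah}), provided
that the Racah lattice is monotone; an example shows that this proviso
cannot be dropped. The proof uses the kernel of Koornwinder's Jacobi
transform \cite{Koorn}, on which \cite{BCVA} is also based. For real values
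of the spectral variable this kernel is positive, and zeros can be counted
by Sturm's method.

\section{Chebyshev indices and gamma weights}\label{sec:prelim}

\subsection{Chebyshev indices and zeros}

The next two lemmas are known; see \cite{Kuij,HVA} for the first and
\cite{Karlin} for the second. We include the short proofs in the form that
we need. All moments are assumed to be finite.

\begin{lemma}\label{lem:zeros}
Let $d\mu_j=v_j\,d\rho$, and let $H$ be the convex hull of the support of
$\rho$.
\begin{enumerate}
\item[\rm(a)] If $\vec n$ is normal and $P_{\vec n}$ has a real zero outside
$H$, then $D_{\vec n}$ takes both signs on increasing $n$-tuples from the
support.
\item[\rm(b)] Suppose that the measures form an AT system and that the
support has more than $|\vec n|$ points. Then $\vec n$ is normal, and the
zeros of $P_{\vec n}$ are simple and lie in the interior of $H$. If the
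support has more than $|\vec n|+1$ points, they interlace with the zeros of
$P_{\vec n+\vec e_j}$, where $\vec e_j$ is the $j$th unit vector.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the determinant of the moments $\int s^{k+r}d\mu_j$, $0\le r<n$,
so that normality means $M\ne0$. Let $V=\prod_{k<l}(s_l-s_k)$. Andr\'eief's
identity gives, for monic $P_{\vec n}$,
\[
 M=\int_{s_1<\cdots<s_n}D_{\vec n}V\,d\rho^{\otimes n},\qquad
 MP_{\vec n}(z)=\int_{s_1<\cdots<s_n}
 \prod_{l=1}^n(z-s_l)\,D_{\vec n}V\,d\rho^{\otimes n}.
\]
This proves (a). It also shows that a Chebyshev index remains normal if
$\rho$ is replaced by $|s-z|\,d\rho$ or $|s-z|^2d\rho$, since these measures
still have at least $n$ points in their support. The first choice shows that
$P_{\vec n}$ has no real zero $z$ outside the interior of $H$. The second
shows that a nonzero real polynomial of degree at most $n+1$ satisfying
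\eqref{orth} has neither a non-real nor a multiple zero. We apply this to
$P_{\vec n}$ and to all real combinations of $P_{\vec n}$ and
$P_{\vec n+\vec e_j}$. It follows that their Wronskian has no real zero,
which gives the interlacing.
\end{proof}

\begin{lemma}\label{lem:mellin}
Let $g$ be real and continuous on an open interval $I\subset(0,\infty)$. If
$\int_Iu^{B-1}g(u)\,du$ converges absolutely and vanishes for $r$ distinct
real numbers $B$, then $g$ has at least $r$ zeros in $I$.
\end{lemma}

\begin{proof}
Otherwise $g$ changes sign at $r'<r$ points. Some nontrivial combination of
$r'+1$ of the powers $u^{B-1}$ vanishes at these points. By Descartes' rule
these zeros are simple and there are no others. The integral of this
combination against $g$ is then not zero, a contradiction.
\end{proof}

\subsection{The four families of weights}\label{sec:weights}

From now on $b_1,\ldots,b_m$ are real and $b_j-b_k\notin\Z$ for $j\ne k$.
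We use the functions
\begin{equation}\label{gammas}
\begin{aligned}
 &\phi_b(t)=\Gamma(b+t)\Gamma(b-t),\qquad
 \psi_b(t)=\frac{\Gamma(b+t)}{\Gamma(1-b+t)},\\
 &\chi_b(t)=\frac1{\Gamma(1-b+t)\Gamma(1-b-t)} .
\end{aligned}
\end{equation}
Each of them is multiplied by $\pm(t^2-b^2)$ when $b$ is replaced by $b+1$.
Hence, for $f=\phi,\psi,\chi$,
\begin{equation}\label{span}
 \operatorname{span}\{t^{2k}f_b:0\le k<r\}
 =\operatorname{span}\{f_{b+k}:0\le k<r\},
\end{equation}
and the change of basis does not depend on $t$. For $b>0$ we also write
\begin{equation}\label{Phi}
 \Phi_b(s)=\phi_b(i\sqrt s)
 =\Gamma(b)^2\prod_{k=0}^\infty\Bigl(1+\frac{s}{(b+k)^2}\Bigr)^{-1}.
\end{equation}
This function is positive on $(-b^2,\infty)$, and
$\Phi_b(x^2)=|\Gamma(b+ix)|^2$ for real $x$.

The families below are those of \cite[Section~4]{BCVA}. The \emph{multiple
Wilson} measures are
\begin{equation}\label{wilson}
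 d\mu_j(s)=\left|\frac{\Gamma(a+ix)\Gamma(b_j+ix)\Gamma(c+ix)\Gamma(d+ix)}
 {\Gamma(2ix)}\right|^2dx,\qquad s=x^2,\quad x>0,
\end{equation}
where $b_j>0$, and $a,c,d$ have positive real parts and are real apart from
at most one conjugate pair. Leaving out the factor with $d$ gives the
\emph{multiple continuous dual Hahn} measures. In both cases
$v_j=\Phi_{b_j}$. The same is true of the variant with $a<0<a+b_j$, in which
positive masses are added at the points $s=-(a+k)^2$ with $a+k<0$. So the
support always contains $[0,\infty)$ and lies in $(-b_*^2,\infty)$, where
$b_*=\min_jb_j$.

The \emph{multiple Racah} measures have the masses
\begin{equation}\label{racah}
 \omega_j(x)=\frac{(2a)_x(a+1)_x}{x!\,(a)_x}\,
 \frac{(a+b_j)_x(a+c)_x(a+d)_x}{(1+a-b_j)_x(1+a-c)_x(1+a-d)_x},
 \qquad a+c=-N,
\end{equation}
at the points $\lambda(x)=x(x+2a)$, $x=0,\ldots,N$. Here $N\ge1$, the
parameters are real, and a limit is understood if $a=0$. The usual
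parameters are $\alpha_j=a+b_j-1$, $\beta=c+d-1$, $\gamma=a+d-1$ and
$\delta=a-d$. The alternative truncation $a+d=-N$ only interchanges $c$ and
$d$.

The \emph{multiple dual Hahn} measures live on the same points. Their masses
are $(\gamma_j+1)_x/(\delta_j+1)_x$ times a factor of constant sign that
does not depend on $j$, where
\[
 \gamma_j+1=a+b_j,\qquad \delta_j+1=1+a-b_j .
\]
Either $\gamma_j,\delta_j>-1$ for all $j$, or $\gamma_j,\delta_j<-N$ for all
$j$.

\section{Multiple Wilson and continuous dual Hahn weights}\label{sec:wilson}

In this section all $b_j$ are positive and $v_j=\Phi_{b_j}$. By
\eqref{span},
\begin{equation}\label{DPhi}
 D_{\vec n}(s_1,\ldots,s_n)=\det\bigl(\Phi_{b_j+k}(s_l)\bigr).
\end{equation}

\begin{theorem}\label{thm:wilson}
\begin{enumerate}
\item[\rm(a)] If $m\le2$, every multi-index is a Chebyshev index on
$(-b_*^2,\infty)$.
\item[\rm(b)] If $m\ge3$, there is a multi-index for which $D_{\vec n}$
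takes both signs on the set $0<s_1<\cdots<s_n$.
\end{enumerate}
Hence the multiple Wilson measures, and the multiple continuous dual Hahn
measures, form an AT system on the convex hull of their support if and only
if $m\le2$.
\end{theorem}

Part (b) will follow from a statement about zeros.

\begin{theorem}\label{thm:zeros}
Let $m\ge3$, $a>b_1+b_2+b_3$ and $K\ge1$. There are a number $c>0$ and an
index $\vec n=(\nu,\nu,\nu,0,\ldots,0)$ for which the multiple continuous
dual Hahn polynomial has a zero in $(-a^2,0)$ and at least $K$ non-real
zeros. The same holds for the multiple Wilson polynomial with these $a$, $c$
and $\vec n$, for all sufficiently large $d$.
\end{theorem}

\subsection{Two weights}

If $|b_1-b_2|<1$, the zeros and poles of $\Phi_{b_2}/\Phi_{b_1}$ interlace.
This is the Nikishin-like structure noticed in \cite{NVA}, and the first
step below is the classical argument for such pairs. For larger differences
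one weight of such a pair is multiplied by a polynomial. Kozhan
\cite{Kozhan} has recently proved perfectness of Nikishin pairs modified in
this way by a suitable linear factor. We treat all differences at once with
Fekete's criterion \cite[Section~2.1]{Pinkus}: if all minors of a matrix
with consecutive rows and consecutive columns are positive, then all its
minors are positive.

\begin{proof}[Proof of Theorem~\ref{thm:wilson}(a)]
For $m=1$ the determinant is a positive multiple of a Vandermonde
determinant. Let $m=2$ and $b_1<b_2$. Let $B_1<B_2<\cdots$ be the numbers in
$(b_1+\Z)\cup(b_2+\Z)$ that are at least $b_1$. Then $B_{r+2}=B_r+1$. We
claim that
\begin{equation}\label{consec}
 \det\bigl(\Phi_{B_{r+k}}(s_l)\bigr)_{0\le k<n,\,1\le l\le n}>0,
 \qquad -b_1^2<s_1<\cdots<s_n,
\end{equation}
for all $r,n\ge1$. By Fekete's criterion, all minors of the matrix
$(\Phi_{B_r}(s_l))$ are then positive. Up to a fixed permutation of its
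rows, \eqref{DPhi} is one of these minors. So the claim proves (a).

The case $n=1$ is clear, so let $n\ge2$. Put $b=B_r$ and $b'=B_{r+1}$, so
that $b<b'<b+1$, and let $F=\Phi_{b'}/\Phi_b$. Suppose that the determinant
in \eqref{consec} vanishes. By \eqref{span} there are real polynomials
$A_1,A_2$, not both zero, with $\deg A_1<\lceil n/2\rceil$ and
$\deg A_2<\lfloor n/2\rfloor$, such that $A_1+A_2F$ vanishes at
$s_1,\ldots,s_n$. Multiply by $A_2$ and take the divided difference at these
points. Since $\deg A_1A_2\le n-2$, we get $(A_2^2F)[s_1,\ldots,s_n]=0$.

Let $\lambda_k=(b'+k)^2$. By \eqref{Phi}, $F$ is the limit of
\[
 F_L(s)=\frac{\Gamma(b')^2}{\Gamma(b)^2}\prod_{k=0}^L
 \frac{1+s/(b+k)^2}{1+s/\lambda_k}
 =C_L-\sum_{k=0}^L\frac{r_{k,L}}{s+\lambda_k}.
\]
The zeros and poles of $F_L$ interlace and the rightmost of them is a zero,
so $r_{k,L}>0$. Also $r_{k,L}$ has a positive limit as $L\to\infty$, because
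$F$ has a pole at $-\lambda_k$. Since $\deg A_2^2\le n-2$,
\[
 (-1)^n(A_2^2F_L)[s_1,\ldots,s_n]
 =\sum_{k=0}^L r_{k,L}\,\frac{A_2(-\lambda_k)^2}{\prod_l(s_l+\lambda_k)} .
\]
The left side tends to zero and every term on the right is nonnegative.
Hence $A_2(-\lambda_k)=0$ for all $k$. This gives $A_2=0$ and then $A_1=0$,
a contradiction.

By continuity the determinant has constant sign. Stirling's formula gives
$\Phi_B(s)\sim2\pi s^{B-1/2}e^{-\pi\sqrt s}$ as $s\to+\infty$. For $s_l=R^l$
and $R\to\infty$ the diagonal term therefore dominates, and the sign is
positive.
\end{proof}

\subsection{A limit relation for multiple continuous dual Hahn}

Let $a,c>0$. We first put the multiple continuous dual Hahn polynomials of
\cite{BCVA} in a form that is suited to estimates. We write $\Delta$ for the
forward difference.

\begin{lemma}\label{lem:formula}
Every index is normal for the multiple continuous dual Hahn measures. The
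polynomial with $S_{\vec n}(-a^2)=1$ is
\begin{equation}\label{S}
 S_{\vec n}(x^2)=\sum_{k=0}^{n}\frac{(-1)^k\Delta^kQ(0)}{k!}\,
 \frac{(a+ix)_k(a-ix)_k}{(a+c)_k},\qquad
 Q(y)=\prod_{j=1}^m\frac{(a+b_j+y)_{n_j}}{(a+b_j)_{n_j}} .
\end{equation}
\end{lemma}

\begin{proof}
Write a polynomial of degree at most $n$ as
$S(x^2)=\sum_kp_k(a+ix)_k(a-ix)_k/(a+c)_k$. For $B>0$ we have the beta
integral \cite[Section~9.3]{KLS}
\[
 \frac1{2\pi}\int_0^\infty
 \frac{\Phi_a(x^2)\Phi_B(x^2)\Phi_c(x^2)}{|\Gamma(2ix)|^2}\,dx
 =\Gamma(a+B)\Gamma(a+c)\Gamma(B+c).
\]
Use it with $a+k$ in place of $a$. We find that inserting $S(x^2)$ in the
integrand multiplies its value by $\sum_kp_k(a+B)_k$. By \eqref{span}, the
conditions \eqref{orth} thus say that the polynomial $\sum_kp_k(-y)_k$
vanishes at the $n$ distinct points $y=-a-b_j-l$, $0\le l<n_j$. Such a
polynomial is a multiple of $Q$, which has degree $n$. This proves
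normality, and Newton's interpolation formula gives \eqref{S}.
\end{proof}

\begin{example}\label{ex:cubic}
Take $a=c=\frac12$ and $m=3$. The weights are proportional to
$x\tanh(\pi x)\,|\Gamma(b_j+ix)|^2$. If $e_1,e_2,e_3$ are the elementary
symmetric functions of $b_1,b_2,b_3$, then \eqref{S} gives
\[
 S_{(1,1,1)}(0)\prod_{j=1}^3\bigl(\tfrac12+b_j\bigr)
 =e_3+\frac{e_2}{4}+\frac{e_1}{32}-\frac1{128}.
\]
This is negative whenever all $b_j\le\frac1{20}$. Since
$S_{(1,1,1)}(-\frac14)=1$, the cubic then has a zero in $(-\frac14,0)$.
\end{example}

For general $b_j$ we need high degrees. The following limit is of
Mehler--Heine type. Van Assche \cite{VA} obtained such limits, with
${}_0F_m$ series, for Jacobi--Pi\~neiro and multiple Laguerre polynomials.

\begin{lemma}\label{lem:limit}
Let $m\ge2$, $u>0$, $\vec n=(\nu,\ldots,\nu)$ and $c=\nu^m/u$. Then,
uniformly for $s=-t^2$ in compact subsets of $\C$,
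\begin{equation}\label{limit}
 \lim_{\nu\to\infty}S_{\vec n}(s)=F(s,u):=
 \hyp{2}{m}{a+t,\ a-t}{a+b_1,\ldots,a+b_m}{-u}.
\end{equation}
\end{lemma}

\begin{proof}
For an integer $k\ge0$ we have $Q(k)=\prod_j(a+b_j+\nu)_k/(a+b_j)_k$. So for
fixed $k$,
\[
 \Delta^kQ(0)\sim Q(k)\sim\frac{\nu^{mk}}{\prod_j(a+b_j)_k},\qquad
 (a+c)_k\sim\frac{\nu^{mk}}{u^k},
\]
and \eqref{S} converges term by term to \eqref{limit}. The polynomial $Q$
has nonnegative coefficients, so all $\Delta^lQ(0)$ are nonnegative. From
$Q(k)=\sum_l\binom kl\Delta^lQ(0)$ we get $0\le\Delta^kQ(0)\le Q(k)$. If
$\nu\ge a+b_j$ and $k\le m\nu$, then $(a+b_j+\nu)_k\le((m+2)\nu)^k$. Also
$(a+c)_k\ge c^k$. For large $\nu$ the $k$th term of \eqref{S} is therefore
at most
\[
 \frac{(a+|t|)_k^2\,\bigl((m+2)^mu\bigr)^k}{k!\,\prod_j(a+b_j)_k}
\]
in modulus. These bounds are summable, and dominated convergence applies.
\end{proof}

\subsection{Three or more weights}

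\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Only three weights are involved, so we may take $m=3$. Put
\[
 \sigma=\tfrac12(a-b_1-b_2-b_3)+\tfrac14>\tfrac14 .
\]
We consider points $s=-t^2$ with $\Re t>0$, where $t$ is either non-real or
lies in the interval $J=(0,\min(a,\frac14))$. The two numerator parameters
in \eqref{limit} then do not differ by an integer, and neither is a pole of
$\Gamma$. The classical expansion of ${}_2F_3$ for large argument
\cite[\S16.11(ii)]{DLMF} gives, for fixed $t$ and $u\to+\infty$,
\begin{equation}\label{asym}
\begin{aligned}
 \frac{\phi_a(t)\,u^aF(s,u)}{\prod_j\Gamma(a+b_j)}
 ={}&\frac{u^{\sigma}}{\sqrt\pi}
 \Bigl(\cos\bigl(2\sqrt u+\pi(\sigma-a)\bigr)+o(1)\Bigr)\\
 &+u^{t}\Bigl(\frac{\Gamma(a-t)\Gamma(2t)}{\prod_j\Gamma(b_j+t)}+o(1)\Bigr).
\end{aligned}
\end{equation}
Choose $u_l\to\infty$ so that the cosine equals $-1$. By
Lemma~\ref{lem:limit} we can choose $\nu_l$, with $c=\nu_l^3/u_l$, such that
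the real polynomial $P_l=u_l^{a-\sigma}S_{(\nu_l,\nu_l,\nu_l)}$ differs from
$u_l^{a-\sigma}F(\cdot,u_l)$ by less than $1/l$ on the disk $|s|\le l$. Then
\eqref{asym} shows that, with a constant $C>0$,
\begin{equation}\label{twolimits}
 P_l(-t^2)\to-\frac{C}{\phi_a(t)}\quad\text{if }\Re t<\sigma,\qquad
 |P_l(-t^2)|\to\infty\quad\text{if }\Re t>\sigma .
\end{equation}
For $t\in J$ the first limit is negative, while $P_l(-a^2)>0$. So for large
$l$ the polynomial $P_l$ changes sign in $(-a^2,0)$.

Next we show that the number of non-real zeros of $P_l$ tends to infinity.
If it does not, we pass to a subsequence along which this number is constant
and these zeros converge on the Riemann sphere. Let $\Omega$ be the finite
set of their limits. Choose $s_0=-t_0^2\notin\Omega$ with $t_0\in J$. Then
choose a small $y>0$ and a large $Y>y$ such that $s_0+iy$ and $s_0+iY$ are
not in $\Omega$ and
\[
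 \Re\sqrt{-s_0-iy}<\sigma<\Re\sqrt{-s_0-iY}.
\]
Write $P_l=R_lT_l$, where $T_l$ is the monic factor containing the non-real
zeros. For $s\notin\Omega$ the quotient $|T_l(s)/T_l(s_0)|$ has a finite
positive limit. By \eqref{twolimits}, $|R_l(s_0+iy)/R_l(s_0)|$ is therefore
bounded, whereas $|R_l(s_0+iY)/R_l(s_0)|$ tends to infinity. But the zeros
$\zeta$ of $R_l$ are real, so Bernoulli's inequality gives
\[
 \left|\frac{R_l(s_0+iY)}{R_l(s_0)}\right|^2
 =\prod_\zeta\Bigl(1+\frac{Y^2}{(s_0-\zeta)^2}\Bigr)
 \le\left|\frac{R_l(s_0+iy)}{R_l(s_0)}\right|^{2Y^2/y^2}.
\]
This contradiction proves the statement for the continuous dual Hahn
polynomials.

Now fix such $c$ and $\vec n$ and let $d\to+\infty$. By \eqref{Phi},
$\Phi_d(s)/\Gamma(d)^2$ increases to $1$ for $s\ge0$. Hence the moments of
\eqref{wilson}, divided by $\Gamma(d)^2$, converge to the continuous dual
Hahn moments. Since $\vec n$ is normal in the limit, the monic polynomials
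converge as well. The sign change in $(-a^2,0)$ and the non-real zeros thus
persist for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wilson}(b)]
By Theorem~\ref{thm:zeros} and Lemma~\ref{lem:zeros}(a), some $D_{\vec n}$
takes both signs on $0\le s_1<\cdots<s_n$. By continuity we may assume
$s_1>0$. The determinant \eqref{DPhi} does not involve $a$, $c$ or $d$, so
the conclusion holds for all their values.
\end{proof}

\begin{corollary}
The measures $\Phi_{b_j}\,d\rho$, $1\le j\le m$, form a perfect system for
every positive measure $\rho$ on $[0,\infty)$ with infinite support if and
only if $m\le2$. For $m\le2$ the zeros of the multiple Wilson and continuous
dual Hahn polynomials are real and simple, lie inside the convex hull of the
support, and interlace for neighbouring indices.
\end{corollary}

\begin{proof}
For $m\le2$ use Lemma~\ref{lem:zeros}(b). For $m\ge3$ let $z<0$ be a zero of
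a polynomial $P_{\vec n}$ from Theorem~\ref{thm:zeros}. Then
$P_{\vec n}(s)/(s-z)$ satisfies \eqref{orth} for the positive measures
$(s-z)\,d\mu_j$. Its degree is $n-1$, so $\vec n$ is not normal for them.
\end{proof}

\begin{remark}
The zero components of $\vec n$ in Theorem~\ref{thm:zeros} are not the cause
of the failure. For $m\ge4$ the function $F(0,u)$ of \eqref{limit}
oscillates with exponentially growing amplitude as $u\to+\infty$
\cite[\S16.11(ii)]{DLMF}, and so it takes negative values. By
Lemmas~\ref{lem:limit} and~\ref{lem:zeros}(a), the diagonal index
$(\nu,\ldots,\nu)$ is not a Chebyshev index on $[0,\infty)$ for any large
$\nu$.
\end{remark}

\subsection{Indices that remain Chebyshev indices}

For $m\ge3$ the AT property survives up to a degree proportional to $b_*$.
The proof is the contour argument for Nikishin systems, carried out in a
strip. It also indicates why two weights are the critical number: each step
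removes one function and lowers the other parameters by $\frac12$.

\begin{proposition}\label{prop:range}
If $B_1<\cdots<B_n$ and $B_r>(r-1)/2$ for all $r$, then a nontrivial real
combination of $\Phi_{B_1},\ldots,\Phi_{B_n}$ has fewer than $n$ zeros in
$[0,\infty)$. In particular, for $m\ge3$ the index $\vec n$ is a Chebyshev
index on $[0,\infty)$ whenever
\begin{equation}\label{range}
 (m-2)\,|\vec n|<m\,(2b_*-1).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Suppose that
\[
 g(x)=\sum_{r=1}^n\kappa_r\,\frac{\Phi_{B_r}(x^2)}{\Phi_{B_1}(x^2)}
\]
vanishes at $0\le x_1<\cdots<x_n$. The function $g$ is even. Since
$B_r>\frac12$ for $r\ge2$, it is analytic and of polynomial growth in the
strip $|\Im x|\le\frac12$. For a polynomial $R$ of degree at most $n-2$, the
function
\[
 \frac{g(x)\,R(-\cosh2\pi x)\sinh2\pi x}
 {\prod_l(\cosh2\pi x-\cosh2\pi x_l)}
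\]
is odd, analytic in the strip, and decays exponentially there. Its integral
along $\R$ is zero, and hence so is its integral along $\R+i/2$. For
$x=y+i/2$ we have
\[
 \frac{\Phi_B(x^2)}{\Phi_{B_1}(x^2)}
 =\bigl(B-\tfrac12-iy\bigr)\bigl(B_1-\tfrac12+iy\bigr)\,
 \frac{\Phi_{B-1/2}(y^2)}{\Phi_{B_1+1/2}(y^2)} .
\]
Only the odd part in $y$ contributes to the integral. With
$f=\sum_{r\ge2}\kappa_r(B_r-B_1)\Phi_{B_r-1/2}$ we obtain
\[
 \int_0^\infty f(y^2)\,R(\cosh2\pi y)\,
 \frac{y\sinh2\pi y\;dy}
 {\Phi_{B_1+1/2}(y^2)\prod_l(\cosh2\pi y+\cosh2\pi x_l)}=0 .
\]
As $R$ is arbitrary, $f$ has at least $n-1$ positive zeros. The induction
hypothesis gives $\kappa_2=\cdots=\kappa_n=0$, and then $\kappa_1=0$.

Finally, the $r$th smallest of the numbers $b_j+k$ in \eqref{DPhi} is at
least $b_*-1+r/m$. Under \eqref{range} this exceeds $(r-1)/2$ for all
$r\le|\vec n|$.
\end{proof}

\subsection{Multiple Askey--Wilson weights}

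In the multiple Askey--Wilson, continuous dual $q$-Hahn and
Al-Salam--Chihara weights of \cite{NVA}, the variable is
$\cos\vartheta\in[-1,1]$ and the factor depending on $j$ is
$1/(a_je^{i\vartheta},a_je^{-i\vartheta};q)_\infty$.

\begin{corollary}\label{cor:AW}
Let $m\ge3$ and $a_j=q^{b_j}$. There is a $q_0<1$, depending only on
$b_1,b_2,b_3$, such that for $q_0<q<1$ none of these three families is an AT
system on $[-1,1]$.
\end{corollary}

\begin{proof}
Put $\vartheta=x\log(1/q)$. The $j$th factor is a constant times
$|\Gamma_q(b_j+ix)|^2$, which tends to $\Phi_{b_j}(x^2)$ as $q\to1$. The
affine function $2(1-\cos\vartheta)/\log^2q$ of the variable tends to $x^2$.
So, up to a nonzero factor independent of the points, the determinant
\eqref{D} at fixed $x_1,\ldots,x_n>0$ tends to \eqref{DPhi}. Now use the two
tuples provided by Theorem~\ref{thm:wilson}(b) for the first three weights.
\end{proof}

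\section{Multiple Racah and dual Hahn weights}\label{sec:racah}

\begin{theorem}\label{thm:racah}
For every $m$, the multiple dual Hahn measures form an AT system on the
convex hull of their support. So do the multiple Racah measures, whenever
the masses \eqref{racah} are positive and $\lambda(0),\ldots,\lambda(N)$ is
strictly monotone. In particular, for $|\vec n|\le N$ the zeros of
$P_{\vec n}$ are simple and lie strictly between $\lambda(0)$ and
$\lambda(N)$, and they interlace for neighbouring indices.
\end{theorem}

For discrete measures the $v_j$ have to be extended from the lattice to the
interval. We shall use the gamma quotients \eqref{gammas}. These are
continuous functions of $\lambda$, except in one range of parameters, given
in the proof, where they jump at the left end point. The determinants
\eqref{D} have a strict constant sign in that range too.

\subsection{Two kernels}

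The plan is to write the functions \eqref{gammas} as Mellin transforms, with
respect to the parameter $b$, of positive solutions of a differential
equation. Put $\theta=u\,d/du$ for $u>0$.

\paragraph{The confluent kernel.} For $-t<\xi<1+t$ let
\begin{equation}\label{kerL}
 e_t(u)=\frac{\Gamma(\xi+t)}{\Gamma(1+2t)}\,u^t\,\hyp11{\xi+t}{1+2t}{-u}.
\end{equation}
By Kummer's transformation the series equals
$e^{-u}\,{}_1F_1(1+t-\xi;1+2t;u)$, so $e_t>0$. Kummer's equation gives
\begin{equation}\label{odeL}
 \theta(p\,\theta e_t)=w\,(t^2-\xi u)\,e_t,\qquad p=w=e^u .
\end{equation}
From \cite[\S13.7(i), \S13.10(iii)]{DLMF} we have
\begin{align}
 &e_t(u)\sim\psi_\xi(t)\,u^{-\xi}\sum_{k=0}^\infty
 \frac{(\xi+t)_k(\xi-t)_k}{k!\,u^k},\qquad u\to\infty,\label{asL}\\
 &\int_0^\infty u^{b-1}e_t(u)\,du=\Gamma(\xi-b)\,\psi_b(t),
 \qquad -t<\Re b<\xi .\label{melL}
\end{align}

\paragraph{The Jacobi kernel.} For $0\le t<\xi$, $0<\eta<\xi$ and
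$\xi-\eta\notin\Z$ let
\begin{equation}\label{kerJ}
 e_t(u)=u^{-t}\,\hyp21{\xi-t,\ \eta-t}{\xi+\eta}{1-u}.
\end{equation}
Up to normalization this is the kernel of \cite{Koorn,BCVA}, but we use it
on the whole half line, where it is real analytic. The transformations of
Euler and Pfaff give
\begin{equation}\label{pfaff}
 e_t(u)=u^{t}\,\hyp21{\xi+t,\ \eta+t}{\xi+\eta}{1-u}
 =u^{-\xi}\,\hyp21{\xi+t,\ \xi-t}{\xi+\eta}{1-\frac1u}.
\end{equation}
The first form shows that $e_t>0$ for $u\le1$, and the second that $e_t>0$
for $u\ge1$. The hypergeometric equation reads
$(\theta^2-t^2)e_t=u(\theta+\xi)(\theta+\eta)e_t$. For $u\ne1$ this is
\begin{equation}\label{odeJ}
 \theta(p\,\theta e_t)=w\,(t^2+\xi\eta u)\,e_t,\qquad
 w=|1-u|^{\xi+\eta-1},\quad p=(1-u)\,w .
\end{equation}
The connection formula \cite[\S15.8(i)]{DLMF} gives, as $u\to\infty$,
\begin{equation}\label{asJ}
 e_t(u)=\Gamma(\xi+\eta)\Gamma(\xi-\eta)\,\chi_{1-\xi}(t)\,u^{-\eta}\,
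 \hyp21{\eta+t,\ \eta-t}{1+\eta-\xi}{\frac1u}+O(u^{-\xi}).
\end{equation}
Termwise integration and Gauss's sum give the classical integral
\[
 \int_0^1v^{z-1}(1-v)^{C-1}\,\hyp21{A,B}{C}{1-v}\,dv
 =\frac{\Gamma(C)\Gamma(z)\Gamma(C+z-A-B)}{\Gamma(C+z-A)\Gamma(C+z-B)},
\]
valid when $C$, $z$ and $C+z-A-B$ have positive real parts. We apply it to
\eqref{kerJ} with $v=u$, and to the last form in \eqref{pfaff} with $v=1/u$.
The results are
\begin{align}
 \int_0^1u^{b-1}w\,e_t\,du
 &=\frac{\Gamma(\xi+\eta)}{\Gamma(b+\xi)\Gamma(b+\eta)}\,\phi_b(t),
 &&\Re b>t,\label{mel0}\\
 \int_1^\infty u^{b-1}w\,e_t\,du
 &=\Gamma(\xi+\eta)\Gamma(1-\xi-b)\Gamma(1-\eta-b)\,\chi_b(t),
 &&\Re b<1-\xi.\label{mel1}
\end{align}

The next lemma follows the classical proof of Sturm's theorem on
combinations of eigenfunctions. Total positivity of a related Gauss kernel
has recently been established in \cite{OR}. What we need in addition is that
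each condition at infinity uses up one zero. Put $\ell=\psi_\xi$ for the
kernel \eqref{kerL} and $\ell=\chi_{1-\xi}$ for the kernel \eqref{kerJ}. In
both cases $\ell(t)>0$.

\begin{lemma}\label{lem:sturm}
Let $t_1<\cdots<t_n$ be admissible values of $t$ for one of the two kernels,
with $t_1+t_2>0$ if $n\ge2$. Let $g=\sum_l\kappa_le_{t_l}$, where the
$\kappa_l$ are real and not all zero, and suppose that
\begin{equation}\label{moments}
 \sum_{l=1}^n\kappa_l\,\ell(t_l)\,t_l^{2r}=0,\qquad 0\le r<k .
\end{equation}
Then $k\le n-1$, and $g$ has at most $n-1-k$ zeros in $(0,\infty)$.
\end{lemma}

\begin{proof}
We use induction on $n$, and may assume that no $\kappa_l$ is zero. For
$n=1$ the statement follows from $e_t>0$ and $\ell>0$. For $n\ge2$ put
\[
 g_1=\sum_{l=2}^n\kappa_l(t_l^2-t_1^2)\,e_{t_l},\qquad
 h=\frac g{e_{t_1}},\qquad W=p\,e_{t_1}^2\,\theta h .
\]
The coefficients of $g_1$ are nonzero, and they satisfy \eqref{moments} with
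$k_1=\max(k-1,0)$ in place of $k$. By \eqref{odeL} or \eqref{odeJ},
\begin{equation}\label{lagrange}
 \theta W=w\,e_{t_1}\,g_1 .
\end{equation}

Suppose that $g$ has $Z$ distinct zeros. By Rolle's theorem $h'$ has at
least $Z-1$ zeros. If $k\ge1$, then $h(u)\to0$ as $u\to\infty$ by
\eqref{asL} or \eqref{asJ}, and $h'$ has at least $Z$ zeros. In both cases
$h'$ has at least $Z_1=Z+k-k_1-1$ zeros. It suffices to show that $g_1$ also
has at least $Z_1$ zeros. Indeed, the induction hypothesis then gives
$Z_1\le n-2-k_1$, that is, $Z\le n-1-k$.

For the confluent kernel, $W=O(u^{t_1+t_2})$ tends to zero as $u\to0$.
Together with $Z_1$ zeros of $h'$, Rolle's theorem and \eqref{lagrange} give
$Z_1$ zeros of $g_1$.

For the Jacobi kernel, $W$ is continuous and $W(1)=0$. If $h'(1)\ne0$, then
$W$ has at least $Z_1+1$ zeros, and $g_1$ has a zero between any two
consecutive ones. If $h'(1)=0$, the same argument gives $Z_1-1$ zeros of
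$g_1$ different from $1$. Dividing \eqref{lagrange} by $w$ and letting
$u\to1$ shows that $g_1(1)=-(\xi+\eta)e_{t_1}(1)h'(1)=0$, which supplies the
last zero.
\end{proof}

\subsection{Determinants of gamma quotients}

\begin{proposition}\label{prop:det}
Let $\vec n$ be a multi-index of length $n$ and let $t_1<\cdots<t_n$. The
determinant $\det\bigl(t_l^{2k}f_j(t_l)\bigr)$, with $0\le k<n_j$, is
nonzero in each of the following cases.
\begin{enumerate}
\item[\rm(I)] For every $j$ we have $f_j=\psi_{b_j}$ and $-t_1<b_j<1+t_1$.
Moreover $t_1+t_2>0$ if $n\ge2$.
\item[\rm(II)] We have $t_1\ge0$. For every $j$, either $f_j=\phi_{b_j}$ and
$b_j>t_n$, or $f_j=\chi_{b_j}$ and $1-b_j>\max(t_n,n_j-\frac12)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that all $n_j$ are positive. If the determinant vanishes,
there are real numbers $\kappa_l$, not all zero, with
\begin{equation}\label{null}
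 \sum_{l=1}^n\kappa_l\,t_l^{2k}f_j(t_l)=0,\qquad 0\le k<n_j,\quad 1\le j\le m.
\end{equation}
By \eqref{span} the same relations hold with $t^{2k}f_j$ replaced by the
corresponding function with parameter $b_j+k$. We choose a kernel and show
that $g=\sum_l\kappa_le_{t_l}$ has too many zeros.

\emph{Case} (I). Number the weights so that $b_1+n_1$ is the largest of the
$b_j+n_j$. Use the kernel \eqref{kerL} with $\xi=b_1$. The relations
\eqref{null} for $j=1$ are \eqref{moments} with $k=n_1$. Since
$(\xi+t)_r(\xi-t)_r$ has degree $r$ in $t^2$, they cancel the first $n_1$
terms of \eqref{asL}. Thus $g=O(u^{-b_1-n_1})$ at infinity, while
$g=O(u^{t_1})$ at zero. By \eqref{melL} and analytic continuation,
\[
 \int_0^\infty u^{b-1}g(u)\,du=\Gamma(b_1-b)\sum_l\kappa_l\psi_b(t_l),
 \qquad -t_1<\Re b<b_1+n_1 .
\]
The $n-n_1$ numbers $b_j+k$ with $j\ge2$ and $0\le k<n_j$ are distinct, lie
in this strip, and are not poles of $\Gamma(b_1-b)$. So the integral
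vanishes at each of them. By Lemma~\ref{lem:mellin}, $g$ has at least
$n-n_1$ zeros. This contradicts Lemma~\ref{lem:sturm}.

\emph{Case} (II). Let $n_+$ and $n_-$ be the sums of the $n_j$ over the
weights of type $\phi$ and of type $\chi$, respectively. We use the kernel
\eqref{kerJ}. For any admissible $\xi$ and $\eta$, formula \eqref{mel0} and
Lemma~\ref{lem:mellin} show that $g$ has at least $n_+$ zeros in $(0,1)$. If
$n_-=0$, this already contradicts Lemma~\ref{lem:sturm} with $k=0$.

Otherwise let $j=1$ maximize $b_j+n_j$ among the weights of type $\chi$, and
take
\[
 \xi=1-b_1,\qquad \eta=\xi-n_1+\tfrac12 .
\]
These values are admissible by hypothesis. Again \eqref{moments} holds with
$k=n_1$, and it cancels the first $n_1$ terms of the series in \eqref{asJ}.
As $\eta+n_1>\xi$, we get $g=O(u^{-\xi})$. By \eqref{mel1} and analytic
continuation,
\[
 \int_1^\infty u^{b-1}w\,g\,du
 =\Gamma(\xi+\eta)\Gamma(b_1-b)\Gamma(1-\eta-b)\sum_l\kappa_l\chi_b(t_l)
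\]
for $\Re b<1-\eta=b_1+n_1-\frac12$. The $n_--n_1$ numbers $b_j+k$ belonging
to the other weights of type $\chi$ lie in this half plane and are not poles
of the gamma factors. So the integral vanishes there, and $g$ has at least
$n_--n_1$ zeros in $(1,\infty)$. In total $g$ has at least $n-n_1$ zeros,
again contradicting Lemma~\ref{lem:sturm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:racah}]
Put $t=a+x$ and $\tau_x=a+x+\frac12$. Then $\lambda(x)=t^2-a^2$ and
$\lambda(x+1)-\lambda(x)=2\tau_x$. In both families the factor depending on
$j$ is
\[
 h_j(x)=\frac{(a+b_j)_x}{(1+a-b_j)_x}.
\]

We first reduce to an increasing lattice. The reflection $x\to N-x$ replaces
$a$ by $-a-N$ and $t$ by $-t$, and it preserves the form of $h_j$ up to a
constant. It interchanges the two dual Hahn ranges. For the Racah masses,
\begin{equation}\label{ratio}
 \frac{\omega_j(x+1)}{\omega_j(x)}
 =\frac{\tau_x+\frac12}{\tau_x-\frac12}
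 \prod_{e\in\{a,b_j,c,d\}}\frac{\tau_x+e-\frac12}{\tau_x-e+\frac12},
 \qquad 0\le x<N,
\end{equation}
which shows that the reflection interchanges $a$ and $c$. We may therefore
assume that $a>-\frac12$ and, for the dual Hahn weights, that
$\gamma_j,\delta_j>-1$.

In \eqref{ratio} the first factor times the factor with $e=a$ is then
positive, and the factor with $e=c$ is negative. So the Racah masses are
positive precisely when, for every $j$, all of
$\tau_0^2,\ldots,\tau_{N-1}^2$ lie strictly between $(b_j-\frac12)^2$ and
$(d-\frac12)^2$. As $d$ is the same for all $j$, one of the following holds:
\begin{enumerate}
\item[(I)] $-a<b_j<1+a$ for every $j$;
\item[(II)] for every $j$, either $b_j>a+N$ or $1-b_j>a+N$.
\end{enumerate}
The dual Hahn conditions $\gamma_j,\delta_j>-1$ are exactly (I).

In case (I), $h_j(x)=\psi_{b_j}(t)/\psi_{b_j}(a)$. The determinant of
Proposition~\ref{prop:det}(I) does not vanish on the convex set defined by
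$a\le t_1<\cdots<t_n$ and $t_1+t_2>0$, so its sign is constant there. If
$a\ge0$, we let $t$ run through $[a,a+N]$. If $-\frac12<a<0$, we let $t$ run
through $\{a\}\cup(|a|,a+N]$; this is the range in which the functions may
jump at the left end point. In both situations $\lambda=t^2-a^2$ increases
through the whole interval $[\lambda(0),\lambda(N)]$, all lattice points
$a+x$ are included, and every increasing tuple lies in the convex set above.
Hence every index is a Chebyshev index.

In case (II), $(-1)^xh_j(x)$ equals $\phi_{b_j}(t)/\phi_{b_j}(a)$ if
$b_j>a+N$, and $\chi_{b_j}(t)/\chi_{b_j}(a)$ if $1-b_j>a+N$. These functions
are positive and even, so we let $t$ run through $[|a|,a+N]$. Let
$|\vec n|\le N+1$. If some $n_j$ equals $N+1$, only one weight occurs and
there is nothing to prove. Otherwise $n_j-\frac12<a+N$ for all $j$, and
Proposition~\ref{prop:det}(II) applies. By continuity the determinant has
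constant sign.

The statement about the zeros follows from Lemma~\ref{lem:zeros}(b).
\end{proof}

\begin{remark}
The monotonicity of the lattice cannot be omitted. Take $N=2$,
$a=-\frac{11}{10}$, $c=-\frac9{10}$, $d=1$, $b_1=\frac12$ and
$b_2=\frac7{10}$. All masses \eqref{racah} are positive, and
$\lambda(1)<\lambda(2)<\lambda(0)$. At these three points, in this order,
$\omega_2/\omega_1$ takes the values $\frac12,\frac32,1$. So $(1,1)$ is not
a Chebyshev index.
\end{remark}

\section{Conclusion}

The four cases left open in \cite{BCVA} are summarized in the following
table.
\begin{center}
\begin{tabular}{ll}
\hline
family of positive weights & AT system\\
\hline
multiple Wilson & if and only if $m\le2$\\
multiple continuous dual Hahn & if and only if $m\le2$\\
multiple Racah, monotone lattice & for every $m$\\
multiple dual Hahn & for every $m$\\
\hline
\end{tabular}
\end{center}
The same gamma factors occur on both sides of this division. What differs is
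the variable $t$, which is real for the discrete families and imaginary for
the continuous ones. In fact Proposition~\ref{prop:det}(II) shows that the
functions $\Phi_{b_j}$ form an AT system on $(-b_*^2,0]$ for every $m$,
while on $[0,\infty)$ they do so only for $m\le2$.

Some finer questions remain for $m\ge3$. We have not determined the least
length of an index that fails to be a Chebyshev index; \eqref{range} gives
only a lower bound. The AT property fails for all $a,c,d$, but
Theorem~\ref{thm:zeros} produces zeros off the support only for suitable
values of these parameters. It would be interesting to know for which fixed
parameters all multiple Wilson polynomials have positive zeros. Finally,
Corollary~\ref{cor:AW} leaves open what happens for three or more
Askey--Wilson weights when $q$ is not close to $1$.

\begin{thebibliography}{99}

\bibitem{ACV} J. Arves\'u, J. Coussement, W. Van Assche,
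Some discrete multiple orthogonal polynomials,
\emph{J. Comput. Appl. Math.} 153 (2003), 19--45.

\bibitem{BCVA} B. Beckermann, J. Coussement, W. Van Assche,
Multiple Wilson and Jacobi--Pi\~neiro polynomials,
\emph{J. Approx. Theory} 132 (2005), 155--181. Numbering as in the preprint
of March 2003, arXiv:math/0303093.

\bibitem{FL} U. Fidalgo Prieto, G. L\'opez Lagomasino,
Nikishin systems are perfect, \emph{Constr. Approx.} 34 (2011), 297--356.

\bibitem{HVA} M. Haneczok, W. Van Assche,
Interlacing properties of zeros of multiple orthogonal polynomials,
\emph{J. Math. Anal. Appl.} 389 (2012), 429--438.

\bibitem{Karlin} S. Karlin, \emph{Total Positivity}, Vol.~I,
Stanford University Press, 1968.

\bibitem{KLS} R. Koekoek, P. A. Lesky, R. F. Swarttouw,
\emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues},
Springer, 2010.

\bibitem{Koorn} T. H. Koornwinder,
Special orthogonal polynomial systems mapped onto each other by the
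Fourier--Jacobi transform, Lecture Notes in Math. 1171, Springer, 1985,
174--183.

\bibitem{Kozhan} R. Kozhan,
Perfectness of partial Christoffel transforms of Nikishin systems,
arXiv:2611.01395.

\bibitem{Kuij} A. B. J. Kuijlaars,
Multiple orthogonal polynomial ensembles,
\emph{Contemp. Math.} 507 (2010), 155--176.

\bibitem{NS} E. M. Nikishin, V. N. Sorokin,
\emph{Rational Approximations and Orthogonality},
Transl. Math. Monographs 92, Amer. Math. Soc., 1991.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions},
\texttt{https://dlmf.nist.gov}.

\bibitem{NVA} J. P. Nuwacu, W. Van Assche,
Multiple Askey--Wilson polynomials and related basic hypergeometric multiple
orthogonal polynomials, arXiv:1904.01252.

\bibitem{OR} F. Ouimet, D. Richards,
Strict total positivity of a Gauss hypergeometric kernel, and the sharp
threshold for the one-dimensional $SL(2,\R)$ conformal block,
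arXiv:2609.21210.

\bibitem{Pinkus} A. Pinkus, \emph{Totally Positive Matrices},
Cambridge University Press, 2010.

\bibitem{VA} W. Van Assche,
Mehler--Heine asymptotics for multiple orthogonal polynomials,
arXiv:1408.6140.

\bibitem{Wolfs} T. Wolfs,
Applications of multiple orthogonal polynomials with hypergeometric moment
generating functions, arXiv:2401.08312.

\end{thebibliography}

\end{document}
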